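\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fs}{{\mathcal F}}
\newcommand{\Gs}{{\mathcal G}}
\newcommand{\Ws}{{\mathcal W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\renewcommand{\phi}{\varphi}

\title[A sharp threshold for arbitrage]{A sharp threshold for arbitrage in fractional binary markets under transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sottinen's fractional binary markets approximate the fractional Black-Scholes model with Hurst parameter $H>1/2$. Arbitrarily small proportional transaction costs remove arbitrage from the limit, but no fixed cost removes it from all the approximating markets. We determine how much arbitrage survives in the $N$-period market with cost $\la_N$. There is a sharp threshold at $\sigma\kappa_H(\log N)^{H+1/2}N^{-H}$, with an explicit constant $\kappa_H$, where the proportion of arbitrage paths drops from one to zero. Above the threshold we find its rate of decay. If moreover $\la_N\to0$, the least capital needed to reach wealth one with a given probability is $\exp(-(\gamma_H+o(1))(\sigma/\la_N)^{1/H})$, where $\gamma_H$ is the optimal growth rate for trading fractional Brownian motion itself with unit spread. Asymptotic arbitrage exists if and only if $\liminf\la_N=0$. Without drift, we also obtain the critical transaction costs in closed form. The proofs rest on a deterministic control property of the disturbed random walk.
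\end{abstract}
\maketitle

\section{Introduction}
The fractional Black-Scholes model admits arbitrage \cite{Rog}, and Guasoni \cite{Gua} proved that proportional transaction costs remove it, however small they are. For Hurst parameter $H>1/2$, Sottinen \cite{Sot} approximated the model by $N$-period binary markets driven by a disturbed random walk. He found arbitrage in these markets too, and suggested that transaction costs should remove it. This raises the question of how large the costs have to be.

Cordero, Klein and Perez-Ostafe \cite{CKP} proposed to measure arbitrage by counting the nodes and the paths of the binary tree on which it occurs. Without costs, they showed that the proportion of arbitrage points has a positive limit and that, for $H$ close to $1$, the proportion of arbitrage paths tends to one. They named two further goals. One is to understand the effect of transaction costs, and in particular the critical cost at which the last arbitrage disappears, which \cite{CKO} characterizes by an optimization problem over the tree. The other is to connect arbitrage in the binary markets with arbitrage in the limit.

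The closest results are due to Cordero and Perez-Ostafe. They proved in \cite{CP1} that the critical costs tend to $1$. They also showed that one-step strategies give an asymptotic arbitrage for costs $\la_N=o(N^{-H})$, and none for constant costs. In \cite{CP2} they constructed a strong asymptotic arbitrage when $\la_N$ decays at a sufficiently fast polynomial rate. Framstad \cite{Fra} gave sufficient conditions for arbitrage in more general random walk markets. Inoue, Nakano and Anh \cite{INA} bounded the probability of arbitrage in frictionless binary markets whose limit is a semimartingale. For the fractional binary markets under costs, the missing part has been a bound on what an \emph{arbitrary} strategy can achieve.

We prove such bounds and show that they are sharp. First, without drift, we compute the critical costs exactly (Proposition \ref{crit}). Next, we show that the proportion of paths on which some arbitrage makes a profit passes from one to zero at
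$$\la_N^*=\sigma\kappa_H\,\frac{(\log N)^{H+1/2}}{N^H},$$
and we find its logarithmic asymptotics above this threshold (Theorem \ref{thr}). Below the threshold, no capital is needed to reach wealth one with a prescribed probability. Above it, for vanishing costs, we find the logarithmic asymptotics of the necessary capital. They no longer depend on the tree, and are given by the optimal growth rate for fractional Brownian motion (Theorem \ref{cap}). Finally, asymptotic arbitrage exists exactly when the costs are not bounded away from zero (Corollary \ref{aa}). In this sense Sottinen's expectation is correct.

The main new observation is that the disturbed random walk has a speed, which every up step increases and every down step decreases. From a node of moderate speed one can therefore brake, and then keep the price almost constant until maturity. Hence no strategy, however complicated, can start an arbitrage there unless the braking distance is about as large as the spread. This is a quantitative substitute on the tree for Guasoni's stickiness. The threshold is then a law of Erd\H{o}s-R\'enyi type \cite{ER} for the braking distance; see \cite{GS} for such laws for moving averages with long memory.

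Several other ideas have predecessors. Backward recursions of intervals, as in the proof of Proposition \ref{crit}, appear in \cite{Rok,CKO}. Gains are bounded by counting price fluctuations in \cite{CPSY}. Convergence of utility maximization problems for a fixed cost is studied in \cite{BDD}. Autran \cite{Aut} uses subadditivity and couplings that respect the filtrations to obtain small-cost asymptotics in a different problem, the tracking of fractional Brownian motion.

Section \ref{S2} describes the markets, and Section \ref{S3} states the results. In Section \ref{S4} we study the speed of the walk and prove Proposition \ref{crit}. Section \ref{S5} treats the braking distance and proves Theorem \ref{thr}. Section \ref{S6} proves Theorem \ref{cap} and Corollary \ref{aa}. Properties of the constants $\kappa_H$ and $\gamma_H$ are collected in an Appendix.

\section{Fractional binary markets under transaction costs}\label{S2}
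Fix $H\in(1/2,1)$, constants $\sigma,s_0>0$ and a continuous drift $a$ on $[0,1]$. In the fractional Black-Scholes model the bond equals $1$ and the stock equals $s_0\exp(\int_0^ta(s)ds+\sigma B_t)$, where $B$ is a standard fractional Brownian motion. Put
$$\al:=H-\frac12,\qquad c_H:=\sqrt{\frac{2H\,\Gamma(\frac32-H)}{\Gamma(H+\frac12)\,\Gamma(2-2H)}},$$
and, for $t\ge0$ and $s\in\Rb$,
\begin{align*}
k_H(t,s)&:=1_{\{0<s<t\}}\,\al c_H\int_s^t\Big(\frac rs\Big)^{\al}(r-s)^{\al-1}dr,\\
\bar k_H(t,s)&:=c_H\big((t-s)_+^\al-(-s)_+^\al\big).
\end{align*}
The Wiener integral of either kernel is a standard fractional Brownian motion (see \cite{NVV}). For $0\le r<t$, the increments $f_{r,t}:=k_H(t,\cdot)-k_H(r,\cdot)$ and $\bar f_{r,t}:=\bar k_H(t,\cdot)-\bar k_H(r,\cdot)$ therefore satisfy
\begin{equation}\label{norm}
\|f_{r,t}\|_{L^2(\Rb)}=\|\bar f_{r,t}\|_{L^2(\Rb)}=(t-r)^H.
\end{equation}
Directly from the definitions,
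\begin{equation}\label{comp}
0\le\bar f_{r,t}(s)\le f_{r,t}(s)\le(t/s)^\al\bar f_{r,t}(s),\qquad s>0.
\end{equation}

Let $(\xi_i)_{i\in\Zb}$ be independent uniform signs, $\Fs_n:=\sigma(\xi_1,\dots,\xi_n)$ and $\xi(s):=\xi_{\lceil s\rceil}$. We call step $i$ up or down according to the sign of $\xi_i$. The disturbed random walk and its increments are
$$Z_t:=\sigma\int_0^tk_H(t,s)\xi(s)\,ds,\qquad X_n:=Z_n-Z_{n-1}=\sum_{i=1}^nj_n(i)\xi_i,$$
where $j_n(i):=\sigma\int_{i-1}^if_{n-1,n}(s)ds>0$. By the scaling property in \cite{CKP}, Sottinen's $N$-period market is given by
$$S_0=s_0,\qquad S_n=\Big(1+\frac{a(n/N)}N+\frac{X_n}{N^H}\Big)S_{n-1},\quad1\le n\le N.$$
The inequalities of Khintchine and Cauchy-Schwarz give, for $2\le p<\infty$,
\begin{equation}\label{khin}
\Big\|\int g(s)\xi(s)ds\Big\|_{L^p(P)}\le C_p\|g\|_{L^2(\Rb)},\qquad C_2=1.
\end{equation}
Here and below, $c$ and $C$ denote positive constants that do not depend on $N$.

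We work with the rescaled log-price $L_n:=N^H\log(S_n/s_0)$. On every path $|X_n|\le Cn^\al$ (see \eqref{speed}), so the returns are $O(N^{-1/2})$. Expanding the logarithm,
\begin{equation}\label{err}
L_n-L_{n-1}=X_n+e_n,\qquad|e_n|\le CN^{H-1}.
\end{equation}
We always take $N$ so large that, on every path, the prices are positive and $|e_n|\le1$.

Under transaction costs $\la\in[0,1)$ the bid-ask spread is $I_n:=[(1-\la)S_n,S_n]$. Call $N^H\log(p/s_0)$ the \emph{level} of a price $p$. Then $I_n$ consists of the prices with level in $[L_n-\La,L_n]$, where
$$\La:=N^H\log\frac1{1-\la}.$$
We identify a portfolio of $\phi^0$ bonds and $\phi^1$ shares with the affine function $\phi(p)=\phi^0+p\,\phi^1$. A \emph{strategy} with capital $x$ is an adapted sequence $(\phi_n)_{n=0}^N$ such that, with $\phi_{-1}\equiv x$,
\begin{equation}\label{sf}
\phi_n\le\phi_{n-1}\quad\text{on }I_n,\qquad0\le n\le N.
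\end{equation}
This is the usual self-financing condition. The liquidation value is $V_n:=\min_{I_n}\phi_n$. We call a strategy \emph{safe} if $V_N\ge0$ on every path, and \emph{admissible} if $V_n\ge0$ for all $n$ on every path. Lowering $\la$ preserves \eqref{sf} and can only increase $V_n$.

\section{Arbitrage paths and main results}\label{S3}
As in \cite{CP1}, a \emph{$\la$-arbitrage} is a safe strategy with capital $0$ such that $V_N>0$ on some path. The critical cost $\la_c^{(N)}$ is the infimum of the $\la$ for which no $\la$-arbitrage exists. Our first result shows that the last arbitrage to disappear is a single short sale. For $0\le n<k$ and $0\le s\le t$, put
$$d_k(n):=\sum_{i=1}^nj_k(i)-\sum_{i=n+1}^kj_k(i),\qquad\Theta(s,t):=\int_0^sf_{s,t}(y)dy-\int_s^tf_{s,t}(y)dy.$$

\begin{proposition}\label{crit}
If $a\equiv0$, then
$$\la_c^{(N)}=1-\min_{0\le n\le r\le N}\ \prod_{k=n+1}^r\Big(1-\frac{d_k(n)}{N^H}\Big).$$
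Moreover, $-\log(1-\la_c^{(N)})\sim\sigma\theta_H\sqrt N$, where $\theta_H:=\max_{0\le s\le t\le1}\Theta(s,t)>0$.
\end{proposition}

In the remaining results the drift is arbitrary. We call $\omega\in\{-1,1\}^N$ a \emph{$\la$-arbitrage path} if $V_N(\omega)>0$ for some $\la$-arbitrage, and we denote by $\pi_N(\la)$ the proportion of such paths. A sum of arbitrages is an arbitrage, so $\pi_N(\la)$ is also the largest probability with which a riskless profit can be made.

Let $\psi(s):=(1+s)^\al-s^\al$ and
$$\Psi(\theta):=\int_0^\infty\log\cosh(\theta\psi(s))\,ds,\qquad\Psi^*(z):=\sup_{\theta\ge0}\,(\theta z-\Psi(\theta)).$$
We define
\begin{equation}\label{kappa}
\kappa_H:=c_H\max_{y>0}\frac y{\Psi^*\big(y+\frac1{1+\al}\big)^{1+\al}},\qquad\la_N^*:=\sigma\kappa_H\frac{(\log N)^{H+1/2}}{N^H}.
\end{equation}
By Lemma \ref{psi}, $0<\kappa_H<\infty$. A sequence of costs $(\la_N)$ is \emph{subcritical} if $\limsup\la_N/\la_N^*<1$, and \emph{supercritical} if $\liminf\la_N/\la_N^*>1$.

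\begin{theorem}\label{thr}
If $(\la_N)$ is subcritical, then $\pi_N(\la_N)\to1$. If $(\la_N)$ is supercritical, then $\pi_N(\la_N)\to0$. In the latter case, provided $\sup_N\la_N<1$,
$$\log\pi_N(\la_N)\sim\log N-\Big(\frac{N^H}{\sigma\kappa_H}\log\frac1{1-\la_N}\Big)^{\frac2{2H+1}}.$$
\end{theorem}

Thus $\pi_N(c\la_N^*)=N^{1-c^{2/(2H+1)}+o(1)}$ for $c>1$. For a fixed positive cost, $-\log\pi_N$ is of order $N^{2H/(2H+1)}$.

Riskless profits are rare above the threshold, but a very small capital may still go a long way. To measure this, we put, for $q\in(0,1)$,
$$x_N(\la,q):=\inf\{x\ge0:\ P(V_N\ge1)\ge q\text{ for some safe strategy with capital }x\}.$$
We compare this quantity with a continuous market. Let $W$ be a two-sided Brownian motion, let $\Gs_t$ be the completed $\sigma$-field of its increments before time $t$, and let $B_t:=\int\bar k_H(t,s)dW_s$. The \emph{reference market} with half-spread $h>0$ has the spread $[B_t-h,B_t+h]$ at time $t$. Its strategies are $(\Gs_t)$-adapted and right-continuous, and make finitely many trades, each satisfying \eqref{sf}. Let $F_h(T)$ be the supremum of $E[\log V_T]$ over the admissible strategies on $[0,T]$ with capital $1$. By Lemma \ref{gam}, the growth rate
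$$\gamma_H:=\lim_{T\to\infty}\frac{F_{1/2}(T)}T$$
exists and $0<\gamma_H<\infty$. By self-similarity, the reference market with $h=1/2$ is the local limit of the fractional Black-Scholes market as $\la\to0$, when returns are measured in units of $\la$ and time in units of $(\la/\sigma)^{1/H}$.

\begin{theorem}\label{cap}
Let $q\in(0,1)$. If $(\la_N)$ is subcritical, then $x_N(\la_N,q)=0$ for all large $N$. If $(\la_N)$ is supercritical and $\la_N\to0$, then
$$\log x_N(\la_N,q)\sim-\gamma_H\Big(\frac\sigma{\la_N}\Big)^{1/H},$$
and this rate is attained by admissible strategies.
\end{theorem}

For the last result we recall the notions of asymptotic arbitrage \cite{KK,KLP}, written with the initial capital added to the wealth. Each refers to strategies along a subsequence of the markets. An asymptotic arbitrage of the \emph{first kind} has capitals tending to $0$ and $\liminf P(V_N\ge1)>0$. One of the \emph{second kind} has capital $1$ and $P(V_N\ge1+c)\to1$ for some $c>0$. A \emph{strong} one has capitals tending to $0$ and $P(V_N\ge1)\to1$; it yields the other two.

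\begin{corollary}\label{aa}
If $\liminf\la_N=0$, there is a strong asymptotic arbitrage with admissible strategies. If $\liminf\la_N>0$, there is no asymptotic arbitrage of either kind, even among the safe strategies.
\end{corollary}

\begin{remark}
The theorems do not describe the window $\la_N/\la_N^*\to1$, and we have no closed formula for $\gamma_H$.
\end{remark}

\section{The speed of the walk and the proof of Proposition \ref{crit}}\label{S4}
Put $c_*:=\sigma\al c_H$ and $b:=\int_0^ts^{-\al}(t-s)^{\al-1}ds$, which does not depend on $t>0$. By Fubini's theorem, $Z_t=\int_0^tv(r)dr$, where
\begin{equation}\label{speed}
v(t):=c_*t^\al\int_0^ts^{-\al}(t-s)^{\al-1}\xi(s)\,ds,\qquad|v(t)|\le c_*b\,t^\al.
\end{equation}
We call the continuous function $v$ the \emph{speed} of the walk. Note that $v(n)$ is $\Fs_n$-measurable.

\begin{lemma}\label{sp}
There are constants $K>1$ and $K'>0$ such that, on every path, the following statements hold:\\
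$(1)$ On $[n,n+1]$, the speed is strictly increasing if $\xi_{n+1}=1$, and strictly decreasing if $\xi_{n+1}=-1$. In particular, $X_{n+1}$ lies between $v(n)$ and $v(n+1)$.\\
$(2)$ $|v(n+1)-v(n)|\le K-1$.\\
$(3)$ If $|v|\le\bar v$ on $[0,n]$ and $\xi_{n-m+1}=\dots=\xi_n$ with $1\le m\le n$, then $m\le K'\bar v^{1/\al}$.
\end{lemma}
\begin{proof}
(1) By symmetry, suppose that $\xi_{n+1}=-1$. For $t\in[n,n+1]$,
$$\frac{v(t)}{c_*}=\int_0^nt^\al(t-s)^{\al-1}s^{-\al}(1+\xi(s))\,ds-b\,t^\al.$$
The function $t\mapsto t^\al(t-s)^{\al-1}$ is decreasing because $\al<1-\al$. Since $1+\xi\ge0$, the claim follows.

(2) Let $\tilde v(t):=v(t)/(c_*t^\al)$, so that $|\tilde v|\le b$. For $n\ge1$, the kernels defining $\tilde v(n)$ and $\tilde v(n+1)$ have the same mass $b$, and the first is the larger one on $(0,n)$. Therefore
$$|\tilde v(n+1)-\tilde v(n)|\le2\int_n^{n+1}s^{-\al}(n+1-s)^{\al-1}ds\le\frac2{\al n^\al}.$$
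As $(n+1)^\al-n^\al\le1$, we can take $K:=1+c_*(b+2/\al)$. This also covers $n=0$.

(3) Another application of Fubini's theorem gives Abel's inversion formula
$$c_*b\int_0^ts^{-\al}\xi(s)\,ds=\int_0^t(t-r)^{-\al}r^{-\al}v(r)\,dr.$$
We subtract its instances at $t=n$ and $t=n-m$. The mass of the kernel $(t-r)^{-\al}r^{-\al}$ on $(0,t)$ is a multiple of $t^{1-2\al}$, so it is larger for $t=n$. On $(0,n-m)$, however, the kernel is smaller for $t=n$. The $L^1$-distance between the two kernels is thus at most twice the mass on $(n-m,n)$, and
$$c_*b\int_{n-m}^ns^{-\al}ds\le2\bar v\int_{n-m}^n(n-r)^{-\al}r^{-\al}dr\le\frac{2\bar v\,m^{-\al}}{1-\al}\int_{n-m}^nr^{-\al}dr.$$
The last step is Chebyshev's integral inequality for an increasing and a decreasing function. Hence $m^\al\le2\bar v/(c_*b(1-\al))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Denote the minimum in the statement by $\mu_N$. If the first $n$ steps are down and the later ones are up, then $X_k=-d_k(n)$ for $k>n$. Since $j_k(i)>0$, every other continuation gives lower prices. Suppose that $1-\la>\mu_N$, and let $(n,r)$ attain the minimum. Selling one share after $n$ initial down steps and buying it back at time $r$ is then a $\la$-arbitrage.

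Now suppose that $1-\la<\mu_N$. For a node $\omega\in\{-1,1\}^n$, let $S^+(\omega)$ be the maximum of $S_n,\dots,S_N$ when all later steps are down. Let $S^-(\omega)$ be their minimum when all later steps are up. We claim that $S^-(\omega)/S^+(\omega)\ge\mu_N$. If $v(n)\le0$, then $S^+(\omega)=S_n$ by Lemma \ref{sp}(1), while $X_k\ge-d_k(n)$ along the up steps. This gives the claim. If $v(n)\ge0$, then $S^-(\omega)=S_n$, while $X_k\le d_k(n)$ along the down steps. The claim then follows from $(1+y)^{-1}\ge1-y$. Consequently,
$$J(\omega):=[(1-\la)S^+(\omega),\,S^-(\omega)]$$
is a subinterval of $I_n$ of positive length.

We show by backward induction that a safe strategy satisfies $\phi_n\ge0$ on $J(\omega)$. For $n=N$ this is the definition. For $n<N$, the induction hypothesis and \eqref{sf} give $\phi_n\ge0$ on both $J(\omega,-1)$ and $J(\omega,1)$. Since $S^+(\omega,-1)\le S^+(\omega)$ and $S^-(\omega,1)\ge S^-(\omega)$, the convex hull of these intervals contains $J(\omega)$. As $\phi_n$ is affine, the induction is complete.

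If $\phi_{n-1}\equiv0$, then \eqref{sf} forces $\phi_n=0$ on $J(\omega)$, and hence $\phi_n\equiv0$. A safe strategy with capital $0$ therefore never trades. This proves that $\la_c^{(N)}=1-\mu_N$.

Finally, $\sum_{k=n+1}^rd_k(n)=\sigma\Theta(n,r)$, and $\Theta$ is continuous and homogeneous of degree $1+\al$. Since $d_k(n)/N^H=O(N^{-1/2})$,
$$-\log\mu_N=\sigma\sqrt N\max_{0\le n\le r\le N}\Theta\Big(\frac nN,\frac rN\Big)+O(1)=(\sigma\theta_H+o(1))\sqrt N.$$
As $t\downarrow s>0$, the first integral in $\Theta(s,t)$ is at least $c(t-s)$ and the second is $O((t-s)^{1+\al})$, by \eqref{comp}. Hence $\theta_H>0$.
\end{proof}

\section{On the proportion of arbitrage paths and the proof of Theorem \ref{thr}}\label{S5}
In this section and the next, $\la=\la_N$ is such that $\La\to\infty$. We fix $\beta\in(\frac1{1+\al},1)$ and put
$$\bar v:=\La^{\al\beta},\qquad\bar m:=K'\La^\beta,\qquad\eta:=(2K+1)(\bar m+1).$$
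All three quantities are $o(\La)$, and we take $N$ so large that $\bar v\ge2K$. By Lemma \ref{sp}(3), a run of equal steps has length at most $\bar m$ as long as $|v|\le\bar v$.

\subsection{On the braking distance}
Let $D_n^+$ be the supremum of $Z_{n+m}-Z_n$ over integers $m\ge0$, when all steps after $n$ are down. Let $D_n^-$ be the supremum of $Z_n-Z_{n+m}$, when all these steps are up. Both are $\Fs_n$-measurable, and one of them vanishes by Lemma \ref{sp}(1). We call $D_n:=D_n^++D_n^-$ the \emph{braking distance}. The next result says that, after braking, the price can be held almost still.

\begin{proposition}\label{park}
Suppose that $|v|\le\bar v$ on $[0,n]$. Then the suprema defining $D_n^\pm$ are attained at some $m\le\bar m$. Moreover, $\xi_{n+1},\dots,\xi_N$ can be chosen so that
$$-D_n^--\eta\le L_k-L_n\le D_n^++\eta,\qquad n\le k\le N.$$
\end{proposition}
\begin{proof}
We use only that $|e_k|\le1$, so by symmetry we may assume $v(n)\ge0$. Then $D_n^-=0$. If we step down until the speed is nonpositive, the bound $|v|\le\bar v$ is preserved. This therefore takes at most $\bar m$ steps, and further down steps decrease $Z$. The first assertion follows.

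Call a time $k\ge n$ \emph{high} if $L_k\ge L_n$, and \emph{low} otherwise. We choose the steps as follows:
\begin{itemize}
\item at a high time $k$, step down if $v(k)>-K$, and up otherwise;
\item at a low time $k$, step up if $v(k)<K$, and down otherwise.
\end{itemize}
A down step is taken only if $v(k)>-K$, and an up step only if $v(k)<K$. By Lemma \ref{sp}(1) and (2), the speed cannot leave an interval that contains $[-2K,2K]$. Hence $-2K\le v\le\bar v$ from time $n$ on, and all runs have length at most $\bar m$.

Consider a maximal stretch of high times. As long as $v(k)>-1$, the steps are down. If $v(k)\le-1$ at a high time, then $v(k+1)\le-1$ in both cases of the rule. It follows that $X_{k+1}\le-1$ and $L_{k+1}\le L_k$. So the maximum of $L$ over the stretch is reached within an initial run of at most $\bar m$ down steps. In the same way, the minimum over a stretch of low times is reached within an initial run of at most $\bar m$ up steps.

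On the first stretch, which is high, this gives $L_k-L_n\le D_n^++\bar m$. The step from $k$ to $k+1$ that leaves this stretch decreases $L$. Thus $X_{k+1}<1$, and $v(k+1)<K$. From then on $|v|\le2K$, so this step and all later ones change $L$ by at most $2K+1$. Every later stretch starts within $2K+1$ of $L_n$ and moves away from $L_n$ for at most $\bar m$ steps. On these stretches, $|L_k-L_n|\le\eta$.
\end{proof}

Let $J_n\subseteq I_n$ be the set of prices whose level lies in
$$[\,L_n-\La+D_n^++\eta,\ L_n-D_n^--\eta\,].$$

\begin{corollary}\label{solv}
If $|v|\le\bar v$ on $[0,n]$, then every safe strategy satisfies $\phi_n\ge0$ on $J_n$.
\end{corollary}
\begin{proof}
Along the continuation in Proposition \ref{park}, each $p\in J_n$ belongs to $I_k$ for all $k\ge n$. By \eqref{sf}, $\phi_n(p)\ge\phi_N(p)\ge V_N\ge0$.
\end{proof}

\subsection{On the tail of the braking distance}
For integers $n,m\ge1$, put
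$$Y_{n,m}:=E[Z_{n+m}-Z_n\mid\Fs_n]=\sigma\int_0^nf_{n,n+m}(s)\xi(s)\,ds.$$
The kernel $k_H$ is not stationary, so large values of $Y_{n,m}$ could a priori be more likely near the root of the tree. The following bound holds for all $n$ and rules this out.

\begin{lemma}\label{tail}
For $z>0$, we have $P(Y_{n,m}\ge\sigma c_Hm^{1+\al}z)\le e^{-m\Psi^*(z)}$.
\end{lemma}
\begin{proof}
Let $f$ and $\bar f$ be $f_{n,n+m}$ and $\bar f_{n,n+m}$ divided by $c_Hm^\al$. For $s<n$ we have $\bar f(s)=\psi((n-s)/m)$, which is increasing in $s$. By \eqref{norm} and \eqref{comp},
\begin{equation}\label{mass}
\int_0^n(f^2-\bar f^2)\le\int_0^\infty(f^2-\bar f^2)=\int_{-\infty}^0\bar f^2.
\end{equation}
For $\theta>0$, the function $\chi(y):=\log\cosh(\theta\sqrt y)$ is increasing and concave, with $\chi(0)=0$. Put $y_0:=\bar f(0)^2$. On $(0,n)$ we have $f^2\ge\bar f^2\ge y_0$, and so $\chi(f^2)-\chi(\bar f^2)\le\chi'(y_0)(f^2-\bar f^2)$. On $(-\infty,0)$ we have $\bar f^2\le y_0$, and so $\chi'(y_0)\bar f^2\le\chi(\bar f^2)$. Together with \eqref{mass}, this gives
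$$\int_0^n\chi(f^2)\le\int_{-\infty}^n\chi(\bar f^2)=m\Psi(\theta).$$
By Jensen's inequality,
$$\log E\exp\Big(\theta\int_0^nf\xi\Big)=\sum_{i=1}^n\log\cosh\Big(\theta\int_{i-1}^if\Big)\le\int_0^n\chi(f^2).$$
The result follows from the exponential Chebyshev inequality.
\end{proof}

For $d>0$ and $\delta\in(0,1)$, put $\rho(d):=(d/(\sigma\kappa_H))^{1/(1+\al)}$ and
$$E_N:=\{|v|\le\bar v\text{ on }[0,N]\},\qquad\Omega_N(\delta):=E_N\cap\Big\{\max_{n\le N}D_n\le(1-\delta)\La\Big\}.$$

\begin{lemma}\label{good}
We have $P(E_N^c)\le2Ne^{-c\La^\beta}$, and $P(E_N\cap\{D_n\ge d\})\le2\bar m\,e^{-\rho(d)}$ for $n\le N$ and $d>0$. Consequently, for large $N$,
\begin{equation}\label{ub}
P(\Omega_N(\delta)^c)\le Ne^{-(1-2\delta)\rho(\La)}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{sp}, the maximum of $|v|$ is attained at an integer $n$, and $|v(n)-Y_{n,1}|\le K$. The first bound follows from Lemma \ref{tail}, symmetry, and the inequality $\Psi^*(z)\ge cz^{1/\al}$ of Lemma \ref{psi}.

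If the steps after $n$ are down, then \eqref{comp} gives
$$Z_{n+m}-Z_n\le Y_{n,m}-\frac{\sigma c_Hm^{1+\al}}{1+\al}.$$
Write $d=\sigma c_Hm^{1+\al}y$. By Lemma \ref{tail} and \eqref{kappa}, the right-hand side is at least $d$ with probability at most
$$\exp\Big(-m\Psi^*\Big(y+\frac1{1+\al}\Big)\Big)\le\exp\Big(-m\Big(\frac{c_Hy}{\kappa_H}\Big)^{\frac1{1+\al}}\Big)=e^{-\rho(d)}.$$
On $E_N$ only the values $m\le\bar m$ matter, and $D_n^-$ is symmetric to $D_n^+$. This proves the second bound. For \eqref{ub}, we sum over $n$ and use $\rho((1-\delta)\La)\ge(1-\delta)\rho(\La)$, $\log\bar m=o(\rho(\La))$ and $\rho(\La)=o(\La^\beta)$.
\end{proof}

\subsection{On buy-and-hold arbitrage}
The matching lower bound uses a single purchase and a single sale.

\begin{lemma}\label{low}
Suppose that $\sup_N\la_N<1$. For every $\delta>0$,
$$\pi_N(\la)\ge(1-o(1))\Big(1-\exp\big(-Ne^{-(1+\delta)^3\rho(\La)}\big)\Big).$$
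\end{lemma}
\begin{proof}
Let $y$ attain the maximum in \eqref{kappa}, and put
$$z:=y+\frac1{1+\al},\qquad m:=\Big\lceil\Big(\frac{(1+\delta)\La}{\sigma c_Hy}\Big)^{\frac1{1+\al}}\Big\rceil.$$
Then $m\Psi^*(z)\sim\rho((1+\delta)\La)$. Also $m=o(N)$, because $\La=O(N^H)$. For an integer $A$, let $\Psi_A$ be defined like $\Psi$, with the integral restricted to $[0,A]$. By Lemma \ref{psi}, we can choose $A$ such that $\Psi_A^*$ is continuous at $z$ and $\Psi_A^*(z)<(1+\delta)\Psi^*(z)$. Put
$$U_n:=\int_{n-Am}^n\psi\Big(\frac{n-s}m\Big)\xi(s)\,ds.$$
The law of $U_n$ does not depend on $n$. For every real $\theta$, the Riemann sum $m^{-1}\log E[e^{\theta U_n}]$ converges to $\Psi_A(\theta)$, which is finite and differentiable. By the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}, $U_n/m$ satisfies the large deviation principle with speed $m$ and rate $\Psi_A^*$ on the positive half-line. Hence, for large $N$,
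\begin{equation}\label{ge}
P(U_n>mz)\ge e^{-(1+\delta)^2\rho(\La)}.
\end{equation}

Let $n$ range over the multiples of $Am$ in $[N/2,N-m]$. There are at least $N/(3Am)$ of them, and the corresponding $U_n$ are independent. On $[n-Am,n+m]$ we have $f_{n,n+m}=(1+o(1))\bar f_{n,n+m}$ uniformly, by \eqref{comp}. If the $m$ steps after $n$ are down, we thus obtain from \eqref{err} that
$$L_{n+m}-L_n=\sigma c_Hm^\al\Big(U_n-\frac m{1+\al}\Big)+Y_n'+o(\La),\qquad Y_n':=\sigma\int_0^{n-Am}f_{n,n+m}\,\xi.$$
The error is uniform in $n$ and in the path. Suppose that $U_n>mz$ and $|Y_n'|\le\delta\La/2$. Then $L_{n+m}-L_n>\La$ for large $N$. Any other continuation gives a higher price. Buying at time $n$ and selling at time $n+m$ is then profitable on every path through this node.

Consider the largest $n$ in our range with $U_n>mz$. The event that it equals a given $n$ is independent of $Y_n'$. Moreover, $E[(Y_n')^2]\le\sigma^2m^{2H}=o(\La^2)$ by \eqref{norm} and \eqref{khin}. Therefore
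$$\pi_N(\la)\ge(1-o(1))\,P(U_n>mz\text{ for some }n).$$
We conclude by independence, \eqref{ge} and $\log m=o(\rho(\La))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr}]
In the subcritical case, monotonicity allows us to take $\la_N=c\la_N^*$ with $0<c<1$. Then $\rho(\La)\sim c^{1/(1+\al)}\log N$, and Lemma \ref{low} with a small $\delta$ gives $\pi_N\to1$.

In the supercritical case, $\liminf\rho(\La)/\log N>1$. On $\Omega_N(\delta)$, for large $N$, every $J_n$ has positive length. Consider a safe strategy with capital $0$ along a path in $\Omega_N(\delta)$. If $\phi_{n-1}\equiv0$, then $\phi_n=0$ on $J_n$ by \eqref{sf} and Corollary \ref{solv}, so $\phi_n\equiv0$. Thus $V_N=0$, and $\Omega_N(\delta)$ contains no arbitrage path. By \eqref{ub},
$$\pi_N(\la_N)\le Ne^{-(1-2\delta)\rho(\La)},$$
which tends to $0$ for small $\delta$. If $\sup\la_N<1$, this bound and Lemma \ref{low} give $\log\pi_N=\log N-(1+o(1))\rho(\La)$. Since $\rho(\La)=O(\rho(\La)-\log N)$, the theorem follows.
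\end{proof}

\section{On the least capital and the proofs of Theorem \ref{cap} and Corollary \ref{aa}}\label{S6}
We cut time into blocks and let a trader in one market copy a trader in the other, at a bounded loss per block. We repeatedly use the following elementary fact about an affine function $\phi$ and intervals $J\subseteq I$:
\begin{equation}\label{aff}
0\le\phi\le w\ \text{ on }J\quad\Longrightarrow\quad|\phi|\le w\,|I|/|J|\ \text{ on }I.
\end{equation}

\subsection{A pathwise bound on the wealth}
For a safe strategy with capital $x\ge0$, put $w_n:=\max_{I_n}|\phi_n|$. Then $V_N\le w_N$. For $n<n'$, let $\Gamma(n,n')$ be the smallest constant $\Gamma$ such that
$$|L_k-L_{k'}|\le\Gamma\La\Big(\frac{|k-k'|}{n'-n}\Big)^{1/2},\qquad n\le k,k'\le n',$$
and put $\Gamma(n,n):=0$. Since $H>1/2$, Kolmogorov's continuity criterion, together with \eqref{norm}, \eqref{khin} and \eqref{err}, gives
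\begin{equation}\label{hol}
\|\Gamma(n,n')\|_{L^p(P)}\le C_p\,(n'-n)^H/\La,\qquad p<\infty.
\end{equation}

\begin{lemma}\label{path}
Let $\la\le1/2$ and $\delta\in(0,1)$. There is a constant $C=C(\delta)$ such that, for large $N$, every safe strategy satisfies on $\Omega_N(\delta)$
$$w_0\le Cx\quad\text{and}\quad w_{n'}\le e^{C(1+\Gamma(n,n')^2)}\,w_n,\qquad n\le n'\le N.$$
\end{lemma}
\begin{proof}
Suppose first that $|L_k-L_{n'}|\le\delta\La/4$ for $n\le k\le n'$. The levels of $J_{n'}$ form an interval of length at least $\delta\La-2\eta$. Remove $\delta\La/4$ at each end, and let $J$ be the remaining set of prices. Then $J\subseteq I_k$ for $n\le k\le n'$. For large $N$ its levels have length at least $\delta\La/4$, so $|J|\ge(1-\la)\delta|I_{n'}|/4$. By Corollary \ref{solv} and \eqref{sf}, we have $0\le\phi_{n'}\le\phi_n\le w_n$ on $J$. Now \eqref{aff} gives $w_{n'}\le8w_n/\delta$. In the same way, $w_0\le8x/\delta$.

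In general, write $\Gamma=\Gamma(n,n')$. The first case applies to a single step, which changes $L$ by at most $\bar v+1=o(\La)$. It also applies to any piece of length at most $(n'-n)\delta^2/(16\Gamma^2)$. The interval $[n,n']$ can be cut into at most $1+32\Gamma^2/\delta^2$ pieces of these kinds.
\end{proof}

\subsection{Copying a strategy}
Fix $\ep\in(0,1/8)$ and integers $T,\ell\ge1$. We call $t_i:=i/\ell$ the \emph{grid times}, and $[t_{i-1},t_i]$ the \emph{cells}.

Let $h\in(3\ep,1]$. A \emph{leader} and a \emph{follower} face c\`adl\`ag price paths $Q$ and $Q'$ on $[0,T]$, both starting at $0$. Put $C_t:=[Q_t-h,Q_t+h]$, and consider the following conditions.
\begin{itemize}
\item[(L)] The leader's portfolios satisfy $\phi_0\le1$ on $C_0$, $\phi_t\ge0$ on $C_t$, and $\phi_t\le\phi_s$ on $\bigcap_{s\le r\le t}C_r$ for $s\le t$.
\item[(F)] The jumps of $Q'$ have size at most $\ep$, and the follower's spread at time $t$ lies in $[Q_t'-h+3\ep,\,Q_t'+h-3\ep]$.
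\end{itemize}
The follower has capital $1$ and takes the portfolio $(1+\phi_0)/2$ at time $0$. During $(t_{i-1},t_i]$ he liquidates for good as soon as $|Q'_t-Q'_{t_{i-1}}|\ge\ep$. If he is still active at $t_i$, he checks whether $|Q_r-Q'_{t_i}|\le\ep$ for all $r\in[t_{i-1},t_i]$. If so, he moves to $(1+\phi_{t_i})/2$. Otherwise he liquidates for good.

\begin{lemma}\label{copy}
Under {\rm(L)} and {\rm(F)}, the follower's trades are self-financing and his liquidation value is always at least $1/2$. If he never stops, his terminal value is at least $\frac\ep2\max_{C_T}\phi_T$.

The first assertion remains true if he liquidates earlier for another reason. It needs {\rm(F)} only up to his liquidation, and {\rm(L)} only up to the last grid time at which he copies.
\end{lemma}
\begin{proof}
His initial spread lies in $C_0$, so the first trade is self-financing. When he copies at $t_i$, his spread lies in $C_r$ for all $r\in[t_{i-1},t_i]$, at distance at least $2\ep$ from both endpoints. By (L), this trade is self-financing. While he holds $(1+\phi_{t_i})/2$, including the moment when he gives it up, we have $|Q'_t-Q'_{t_i}|\le2\ep$ and hence $|Q'_t-Q_{t_i}|\le3\ep$. His spread then lies in $C_{t_i}$, where $\phi_{t_i}\ge0$. Finally, $\phi_T$ is affine and nonnegative on $C_T$, which has length at most $2$. At distance at least $2\ep$ from both endpoints it is therefore at least $\ep\max_{C_T}\phi_T$.
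\end{proof}

Note that the follower consults the leader's past only at grid times.

\subsection{Coupling with the reference market}
From now on, $(\la_N)$ is supercritical and tends to $0$. Put
$$M:=\ell\,\big\lfloor(\La/\sigma)^{1/H}/\ell\big\rfloor,\qquad\nu:=\lfloor N/(MT)\rfloor.$$
Then $\sigma M^H\sim\La$ and
\begin{equation}\label{nu}
\nu\sim T^{-1}(\sigma/\la)^{1/H}\longrightarrow\infty.
\end{equation}
One unit of time in the reference market will correspond to $M$ steps. For a block $0\le j<\nu$ and $t\in[0,T]$, put $n(t):=MjT+\lfloor Mt\rfloor$ and
$$\widehat S_t^j:=\frac1\la\Big(\frac{S_{n(t)}}{S_{n(0)}}-1\Big),\qquad B^j_t:=B_{jT+t}-B_{jT}.$$
Portfolios remain affine functions, and \eqref{sf} keeps its form, under an affine change of the price variable that is known at the start of the block. In the reference market we subtract $B_{jT}$. In the binary market we replace $p$ by $(p/S_{n(0)}-1)/\la+1/2$. The price with level $L_{n(t)}-u\La$, $u\in[0,1]$, then becomes
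\begin{equation}\label{unit}
\widehat S_t^j+\frac12-(1+\la\widehat S^j_t)\,\frac{1-(1-\la)^u}\la.
\end{equation}
The last fraction tends to $u$, uniformly on $[0,1]$.

Let $\tau_j\in[0,T]\cup\{\infty\}$ be the first time at which one of the conditions
$$|\la\widehat S^j_t|\le\ep/4,\qquad D_{n(t)}\le\ep\La/4,\qquad|v|\le\bar v\ \text{ on }[0,n(t)]$$
fails. Up to and including $\tau_j$, the jumps of $\widehat S^j$ are $O((\bar v+K)/\La)=o(1)$. For large $N$ they are at most $\ep$, and \eqref{unit} gives, in the new variable,
\begin{align}
I_{n(t)}&\subseteq[\widehat S^j_t-\tfrac12-\ep,\ \widehat S^j_t+\tfrac12+\ep]&&\text{for }t\le\tau_j,\label{outer}\\
J_{n(t)}&\supseteq[\widehat S^j_t-\tfrac12+\ep,\ \widehat S^j_t+\tfrac12-\ep]&&\text{for }t<\tau_j.\label{inner}
\end{align}

Given a coupling of $\xi$ and $W$, let $G_j$ be the event that $\tau_j=\infty$, that $\sup_t|\widehat S^j_t-B^j_t|\le\ep/4$, and that $B^j$ oscillates by at most $\ep/4$ on every cell. On $G_j$ the follower never stops, whichever of $\widehat S^j$ and $B^j$ is the leader's price. Let $\zeta_\ell$ be the probability that $B$ oscillates by more than $\ep/4$ on some cell in $[0,T]$. By continuity, $\zeta_\ell\to0$ as $\ell\to\infty$.

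To each cell of the real line we attach a pair, formed by the $M/\ell$ signs $\xi(Ms)$ with $s$ in its interior and by the increments of $W$ in the cell.

\begin{lemma}\label{coup}
For each $N$ there is a coupling of $\xi$ and $W$ in which these pairs are independent, such that
$$\limsup_{N\to\infty}\frac1\nu\sum_{j<\nu}P(G_j^c)\le\zeta_\ell.$$
\end{lemma}
\begin{proof}
Put $\Ws(g):=\sqrt M\int g(s)\xi(Ms)ds$. By \eqref{khin}, $\|\Ws(g)\|_{L^p(P)}\le C_p\|g\|_{L^2(\Rb)}$. By the theorems of Donsker and Skorokhod, we can couple the pair of one cell so that $\Ws(1_{[s,t]})-(W_t-W_s)\to0$ in probability, and hence in $L^2$, for all $s<t$ in the cell. We use independent copies of this coupling in all cells. Step functions are dense, so $\Ws(g)-\int g\,dW\to0$ in $L^2$ for every $g\in L^2(\Rb)$. The convergence is uniform over the integer translates of $g$, because the law of the difference does not change under these translations.

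By the homogeneity of $k_H$,
$$Z_t^j:=\frac{Z_{M(jT+t)}-Z_{MjT}}{\sigma M^H}=\Ws(f_{jT,jT+t}),\qquad B_t^j=\int\bar f_{jT,jT+t}\,dW.$$
The function $\bar f_{jT,jT+t}$ is an integer translate of $\bar f_{0,t}$. By \eqref{norm} and \eqref{comp},
$$\|f_{jT,jT+t}-\bar f_{jT,jT+t}\|_{L^2(\Rb)}^2\le2\int_{-\infty}^{-jT}\bar f_{0,t}^{\,2}\xrightarrow[j\to\infty]{}0.$$
Thus $Z_t^j-B_t^j\to0$ in $L^2$ for each $t$, as $\min(N,j)\to\infty$. By Kolmogorov's criterion, the $1/2$-H\"older constants of $Z^j$ and $B^j$ are bounded in probability. The convergence therefore holds uniformly on $[0,T]$, in probability.

By \eqref{err}, the terms $e_n$ contribute $O(MN^{H-1})=O(\La(M/N)^{1-H})=o(\La)$ to $L$ over a block. Since $\la\to0$, it follows that $\sup_t|\widehat S^j_t-B^j_t|\to0$ in probability, and also that $\sup_t|\la\widehat S^j_t|\to0$. By Lemma \ref{good}, the other two conditions defining $\tau_j$ fail with probability at most
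$$2Ne^{-c\La^\beta}+2(MT+1)\,\bar m\,e^{-\rho(\ep\La/4)}.$$
This tends to $0$, because $\La^\beta/\log N\to\infty$, and $M$ and $\bar m$ grow polynomially in $\La$. We conclude by averaging over $j<\nu$ and using \eqref{nu}.
\end{proof}

By the randomization lemma (see \cite{Kal}), either member of a pair can be realized as a measurable function of the other and of an independent uniform variable. Once these auxiliary variables are frozen, a trader in either market knows, at each grid time, the past of the other market. For the binary trader we count the signs $\xi_i$, $i\le0$, among the auxiliary variables.

\begin{proof}[Proof of Theorem \ref{cap}]
In the subcritical case, $\pi_N(\la_N)\ge q$ for large $N$. Since the tree is finite, a multiple of an arbitrage then satisfies $P(V_N\ge1)\ge q$. We turn to the supercritical case. Below, constants may depend on $\ep$ and $T$, but not on $\ell$.

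\emph{Upper bound for $x_N$.} Let $h:=1/2+4\ep$. Keeping half of the capital in cash, we find an admissible strategy in the reference market with half-spread $h$ such that $V_T\ge1/2$ and $E[\log V_T]\ge F_h(T)-1$. By \eqref{refb}, $\log V_T\in L^2$. Let $R_j$ be the terminal value of this strategy, shifted to block $j$. By the ergodic theorem, $\sum_{j<\nu}\log R_j\ge\nu(F_h(T)-2)$ with probability tending to one.

In each block, the binary trader follows this strategy with all his current wealth, and he liquidates at $\tau_j\wedge T$ at the latest. Condition (L) holds, and (F) holds up to $\tau_j$ by \eqref{outer}. By Lemma \ref{copy}, his strategy is admissible. It multiplies his wealth by at least $1/2$ in each block, and by at least $\ep R_j/2$ on $G_j$. With capital $1$ he obtains
$$\log V_N\ge\sum_{j<\nu}\log R_j-\nu\log\frac2\ep-\sum_{j<\nu}1_{G_j^c}|\log R_j|.$$
By the Cauchy-Schwarz inequality and Lemma \ref{coup}, the last sum has mean at most $(C\sqrt{\zeta_\ell}+o(1))\nu$. Choose $\ell$ such that $C\sqrt{\zeta_\ell}<1-q$. By Markov's inequality, for large $N$,
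$$P\Big(\log V_N\ge\nu\Big(F_h(T)-3-\log\frac2\ep\Big)\Big)>q.$$
By Fubini's theorem, this remains true for a suitable frozen value of the auxiliary variables, and the strategy is then $(\Fs_n)$-adapted. Rescaling it and using \eqref{nu}, we get
$$\liminf_{N\to\infty}\frac{-\log x_N(\la,q)}{(\sigma/\la)^{1/H}}\ge\frac{F_h(T)-3-\log(2/\ep)}T.$$
By Lemma \ref{gam}, the right-hand side tends to $\gamma_H$ when $T\to\infty$ and then $\ep\to0$.

\emph{Lower bound for $x_N$.} By \eqref{ub}, we can fix $\delta$ such that $P(\Omega_N(\delta))\to1$. Take any safe strategy with capital $x$. Put $w^j:=w_{MjT}$, $\Gamma_j:=\Gamma(MjT,M(j+1)T)$ for $j<\nu$, and $\Gamma_\nu:=\Gamma(M\nu T,N)$. By \eqref{hol}, the $\Gamma_j$ are bounded in $L^4$.

In block $j$, let the leader hold the binary portfolios divided by $w^j$. By Corollary \ref{solv} and \eqref{inner}, condition (L) holds before $\tau_j$ with $h:=1/2-\ep$. The follower trades in the reference market with half-spread $h':=1/2-4\ep$, so (F) holds. At the first grid time $t_i\ge\tau_j$ he liquidates instead of copying, and if $w^j=0$ he does not trade. Let $R_j\ge1/2$ be his terminal value.

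Consider a path in $\Omega_N(\delta)$. If $w^j=0$, then $w^{j+1}=0$ by Lemma \ref{path}. If $w^j>0$ and $G_j$ occurs, then \eqref{aff}, \eqref{outer} and Lemma \ref{copy} give $w^{j+1}\le(4/\ep)R_jw^j$. On $G_j^c$, and on the last incomplete block, we use Lemma \ref{path}. Altogether, on $\Omega_N(\delta)$,
$$V_N\le x\exp\Big(\sum_{j<\nu}\log R_j+\nu\log\frac4\ep+C\sum_{j<\nu}1_{G_j^c}(1+\Gamma_j^2)+C(1+\Gamma_\nu^2)\Big).$$
As before, we can choose $\ell$ such that, for large $N$, the sum of the last two terms exceeds $\nu$ with probability at most $q/2$. When the auxiliary variables are frozen, the follower's strategies are $(\Gs_t)$-adapted. By Lemma \ref{lln}, $\sum_{j<\nu}\log R_j\le\nu(F_{h'}(T)+1)$ with probability tending to one, uniformly in the binary strategy. For large $N$, every safe strategy thus satisfies
$$P\Big(V_N>x\exp\Big(\nu\Big(F_{h'}(T)+2+\log\frac4\ep\Big)\Big)\Big)<q.$$
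It follows that
$$\limsup_{N\to\infty}\frac{-\log x_N(\la,q)}{(\sigma/\la)^{1/H}}\le\frac{F_{h'}(T)+2+\log(4/\ep)}T.$$
Letting $T\to\infty$ and then $\ep\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aa}]
Suppose that $\la_N\to0$ along a subsequence. By monotonicity, we may replace $\la_N$ by $\max(\la_N,N^{-H/2})$, which is supercritical. For every $q<1$, Theorem \ref{cap} provides admissible strategies with capitals tending to $0$ and $P(V_N\ge1)\ge q$. A diagonal argument gives a strong asymptotic arbitrage.

If $\liminf\la_N>0$, it suffices to consider a fixed $\la\in(0,1/2]$. Then $P(\Omega_N(1/4))\to1$ by \eqref{ub}, and $\Gamma(0,N)$ is bounded in probability by \eqref{hol}. On $\Omega_N(1/4)$, Lemma \ref{path} gives $V_N\le x\,e^{C(1+\Gamma(0,N)^2)}$. This excludes asymptotic arbitrage of the first kind.

By Sottinen's Donsker theorem \cite{Sot}, $N^{-H}Z_{\lfloor Nt\rfloor}$ converges weakly to $\sigma B_t$. Since $E[X_n^2]\le\sigma^2$, the sum of the squared returns tends to $0$ in $L^1$. Hence $N^{-H}L_{\lfloor Nt\rfloor}$ converges weakly to $\int_0^ta(s)ds+\sigma B_t$. The law of $B$ has full support among the continuous paths starting at $0$, so $\liminf P(\max_n|L_n|<\La/2)>0$. On this event, the price with level $-\La/2$ lies in every $I_n$, and \eqref{sf} gives $V_N\le x$. This excludes asymptotic arbitrage of the second kind.
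\end{proof}

\appendix
\section{Some technical results}
The first lemma concerns the constant $\kappa_H$.

\begin{lemma}\label{psi}
The function $\Psi^*$ is finite and continuous on $(0,\infty)$, and $\Psi^*(z)\ge cz^{1/\al}$. The maximum in \eqref{kappa} is attained and lies in $(0,\infty)$. For $z>0$ and large $A$, the function $\Psi_A^*$ is continuous at $z$, and $\Psi_A^*(z)\to\Psi^*(z)$ as $A\to\infty$.
\end{lemma}
\begin{proof}
Since $\psi(s)\le s^{\al-1}$, a change of variable gives
$$\Psi(\theta)\le\theta^{\frac1{1-\al}}\int_0^\infty\log\cosh(s^{\al-1})\,ds,\qquad\theta\ge0.$$
The integral is finite because $0<\al<1/2$. This yields the lower bound on $\Psi^*$.

As $\int_0^\infty\psi=\infty$, we can choose $A_0$ with $\int_0^{A_0}\psi\ge z+1$. For $A\ge A_0$ and $\theta\ge0$,
$$\Psi(\theta)\ge\Psi_A(\theta)\ge(z+1)\theta-A_0\log2.$$
The convex functions $\Psi^*$ and $\Psi_A^*$ are therefore finite near $z$, and so continuous at $z$. Moreover, the suprema defining them at $z$ can be restricted to a compact interval independent of $A$. On this interval $\Psi_A\uparrow\Psi$ uniformly, by Dini's theorem. Finally, the ratio in \eqref{kappa} is positive and continuous, and it tends to $0$ as $y\to0$ and as $y\to\infty$.
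\end{proof}

The remaining lemmas concern the reference market.

\begin{lemma}\label{gam}
Let $\Gamma$ be the $1/2$-H\"older constant of $B$ on $[0,T]$. Every admissible strategy with capital $1$ in the market with half-spread $h$ satisfies
\begin{equation}\label{refb}
\log V_T\le(1+T\Gamma^2/h^2)\log2.
\end{equation}
There is a constant $\gamma_H\in(0,\infty)$ such that $F_h(T)/T\to(2h)^{-1/H}\gamma_H$ as $T\to\infty$, for every $h>0$.
\end{lemma}
\begin{proof}
Let $w_t$ be the maximum of $\phi_t$ over the spread, so that $w_0\le1$. If $B$ oscillates by at most $h$ on $[s,t]$, the spreads on $[s,t]$ share an interval of length $h$. On it $0\le\phi_t\le\phi_s$, and \eqref{aff} gives $w_t\le2w_s$. Cutting $[0,T]$ into pieces of length at most $(h/\Gamma)^2$ proves \eqref{refb}. All moments of $\Gamma$ are finite. The same argument on each unit interval, with the stationarity of the increments, gives $0\le F_h(T)\le C(1+T)$.

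A trader can liquidate at time $T$ and reinvest in a shifted strategy. Hence $F_h(T+T')\ge F_h(T)+F_h(T')$. By Fekete's lemma, $F_h(T)/T$ converges to its supremum, which is finite. Self-similarity gives $F_h(T)=F_{1/2}((2h)^{-1/H}T)$.

It remains to show that $F_h(2)>0$ for some $h$. Let $\tau$ be the minimum of $2$ and the first time $t\ge1$ with $|B_t-B_1|=A$. Since $B_1$ and $B_2-B_1$ are jointly Gaussian and positively correlated, $E[1_{\{B_1>0\}}(B_2-B_1)]>0$. For large $A$ and small $h$, the bounded variable $Y:=1_{\{B_1>0\}}(B_\tau-B_1-2h)$ therefore has positive mean. On $\{B_1>0\}$, buy $\vartheta$ shares at time $1$ and sell them at $\tau$. For small $\vartheta>0$ this strategy is admissible, and $E[\log(1+\vartheta Y)]>0$.
\end{proof}

\begin{lemma}\label{lln}
Fix $h,T>0$. For each $j\ge0$, let $R_j\ge1/2$ be the terminal value of an admissible strategy on $[jT,(j+1)T]$ with capital $1$, in the market with half-spread $h$. Then, uniformly in the choice of these strategies,
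$$P\Big(\sum_{j<\nu}\log R_j>\nu\,(F_h(T)+1)\Big)\xrightarrow[\nu\to\infty]{}0.$$
\end{lemma}
\begin{proof}
Let $\Phi$ be the essential supremum of $E[\log V_T\mid\Gs_0]$ over the admissible strategies on $[0,T]$ with capital $1$ and $V_T\ge1/2$. One may choose between two strategies on a $\Gs_0$-measurable event, so this family is directed upwards. By monotone convergence, $E[\Phi]\le F_h(T)$.

Let $\Phi_j$ be $\Phi$ evaluated on the increments of $W$ shifted by $jT$. Then $E[\log R_j\mid\Gs_{jT}]\le\Phi_j$. The shift is ergodic, so $\nu^{-1}\sum_{j<\nu}\Phi_j\to E[\Phi]$ almost surely. The variables $\log R_j-E[\log R_j\mid\Gs_{jT}]$ are martingale differences. By \eqref{refb} and $R_j\ge1/2$, their variances are bounded uniformly in $j$ and in the strategies. Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
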